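\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}

\title{Transitive $n$-proper actions and finite covers of hyperbolic boundaries}
\author{Claude}
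\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carette and Dreesen proved that a non-compact $\sigma$-compact group acting transitively and $3$-properly on an infinite compact space is hyperbolic, and that the space is its boundary. We classify the transitive $n$-proper actions of such groups for every $n$, including $n=\infty$. The group is again hyperbolic, the space is a finite cover of its boundary, and a cover of degree $d$ is $n$-proper exactly when $n\geq 2d+1$. For $n=3$ we also remove the hypothesis of $\sigma$-compactness. It follows that no transitive $n$-proper action on an infinite metrizable compactum is $4$-cocompact, which answers a question of Mess for transitive actions. In contrast, for every $m\geq 2$ we construct an action of an infinitely generated free group on the Cantor set which is $(m+2)$-proper and $m$-cocompact.
\end{abstract}

\maketitle

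\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theorem of Bowditch \cite{Bowditch} recognizes a hyperbolic group and its boundary from an action on a perfect compactum which is proper and cocompact on distinct triples. Carette and Dreesen \cite[Theorem A]{CD} extended it to locally compact groups. These groups, unlike countable ones, can act transitively on their boundary, and two of the principal results of \cite{CD} concern this situation. Let $G$ be a non-compact, $\sigma$-compact, locally compact group acting on an infinite compactum $M$. If the action is sharply $3$-transitive \cite[Theorem B]{CD}, or more generally if it is transitive and proper on distinct triples \cite[Theorem D]{CD}, then $G$ is hyperbolic and $M$ is its boundary.

Both results rest on properness on \emph{triples}, as does later work on locally compact convergence groups such as \cite{Toromanoff,RelHyp}. This hypothesis gives every divergent sequence, after extraction, a single repelling point and a single attracting point, and Bowditch's construction depends on that. We show here that for transitive actions the number $3$ can be replaced by any other, and that the only new examples are finite covers.

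\begin{notation}
All groups denoted by $G$ are locally compact, all actions are continuous, and a \textbf{compactum} is a compact Hausdorff space. For $1\leq n\leq\infty$ we write $M^{(n)}$ for the space of $n$-tuples of distinct points of $M$, with the product topology. Thus $M^{(\infty)}$ consists of the injective sequences. A net in $G$ is \textbf{wandering} if it eventually leaves every compact set. The action is \textbf{$n$-proper} if there is no wandering net $(g_i)$ and no net $(\theta_i)$ in $M^{(n)}$ for which both $\theta_i$ and $g_i\theta_i$ converge in $M^{(n)}$. For finite $n$ this is properness of the action on $M^{(n)}$, and the action is called \textbf{$n$-cocompact} if it is cocompact on $M^{(n)}$. The condition of $n$-properness becomes weaker as $n$ grows. The weakest case, $n=\infty$, allows finitely many repelling and attracting points with no bound on their number (Lemma~\ref{lem:cover}).
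\end{notation}

\subsection{Transitive $n$-proper actions}
A locally compact group is \textbf{hyperbolic} if its word metric for some compact generating set is Gromov hyperbolic. Our main result is the following.

\begin{alphtheorem}\label{thm:main}
Let $3\leq n\leq\infty$, and let $G$ be a non-compact locally compact group acting transitively and $n$-properly on an infinite compactum $M$. Assume that $G$ is $\sigma$-compact, or that $M$ is metrizable, or that $n=3$. Then:
\begin{enumerate}
\item $G$ is a non-elementary hyperbolic group acting transitively on $\partial G$;
\item there is a $G$-equivariant covering map $\pi\colon M\to\partial G$ of finite degree $d$;
\item the action on $M$ is $m$-proper if and only if $m\geq 2d+1$.
\end{enumerate}
\end{alphtheorem}

This is a complete classification. Indeed, let $G$ be a non-elementary hyperbolic group which is transitive on $\partial G$, and let $B$ be a closed subgroup of index $d$ in the stabilizer of a boundary point. The proof of (3) shows that $G$ acts $(2d+1)$-properly on the compactum $G/B$. Every degree occurs. One can take the $d$-fold cover of $\PSL_2(\RR)$ acting on the $d$-fold cover of the circle, or $G=\PGL_2(\QQ_p)$ with $B$ the group of affine maps whose multiplier has valuation divisible by $d$.

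The case $n=3$ of Theorem~\ref{thm:main} is \cite[Theorem D]{CD} without $\sigma$-compactness. Whether that hypothesis could be dropped is a problem raised in the introduction of \cite{CD}.

The groups in (1) were described by Caprace, Cornulier, Monod and Tessera \cite{CCMT}. Modulo a compact normal subgroup they are \textbf{standard rank one groups}: either the isometry group or the orientation-preserving isometry group of a rank one symmetric space of non-compact type, or a closed group of automorphisms of a locally finite tree which is $2$-transitive on its infinite set of ends.

\begin{alphcorollary}\label{cor:main}
In Theorem~\ref{thm:main}, the space $M$ is a Cantor set or a finite disjoint union of spheres. In the first case $G$ acts properly and cocompactly on a locally finite tree. If the action on $M$ is $2$-transitive, or if $n\leq4$, then $\pi$ is a homeomorphism and the action is $3$-proper.
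\end{alphcorollary}

For $2$-transitive actions on connected spaces, this can also be read off the classification of Tits and Kramer \cite{Tits,Kramer}. The difficult case of Theorem~\ref{thm:main} is that of totally disconnected groups. There we use the decomposition of compact open subgroups due to Willis \cite{Willis}, whose relevance to groups acting on trees was shown by Caprace and De Medts \cite{CDM}. It lets us prove that every fixed point of a non-elliptic element is a sink or a source. Hence the Jacobian at a fixed point detects ellipticity. Estimates of measures then show that a point stabilizer is virtually the mapping torus of a compacting automorphism, and hyperbolicity follows from \cite{CCMT}. We use neither crossratios nor systems of annuli.

\subsection{Cocompactness on $n$-tuples}
A question of Mess, in the form given in \cite{CD}, asks whether a locally compact group can act $n$-properly and $n$-cocompactly on a perfect metrizable compactum for some $n\geq4$. For locally connected spaces, \cite[Theorem E]{CD} shows that such an action forces a small finite set to disconnect the space. That result is attributed in \cite{Gerasimov} to unpublished work of Yaman. For transitive actions we obtain a negative answer in a stronger form.

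\begin{alphtheorem}\label{thm:mess}
Let $G$ act transitively and $n$-properly on an infinite metrizable compactum, where $n\leq\infty$. Then the action is not $4$-cocompact.
\end{alphtheorem}

Transitivity is essential in Theorems~\ref{thm:main} and~\ref{thm:mess}, and no degree of cocompactness can take its place.

\begin{alphtheorem}\label{thm:free}
For every $m\geq2$, the discrete free group of countably infinite rank acts $(m+2)$-properly and $m$-cocompactly on the Cantor set.
\end{alphtheorem}

Taking $m=3$, we see that Bowditch's theorem fails when $3$-properness is weakened to $5$-properness.

\subsection{Further questions and remarks}
We do not settle the question of Mess for intransitive actions, and in particular not for countable groups. We also leave the following open.

\begin{question}
Does Theorem~\ref{thm:main} hold for $n\geq4$ with no countability hypothesis on $G$ or $M$?
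\end{question}

Properness on an open dense set of $n$-tuples is not enough for Theorem~\ref{thm:main}. For a local field $k$, the group $\PGL_3(k)$ is not hyperbolic, although it acts properly on the $4$-tuples of points in general position in the projective plane.

\subsection{Structure of the paper}
Section~\ref{sec:tools} collects the tools and reduces Theorem~\ref{thm:main} to Lie groups and totally disconnected groups. These are treated in Sections~\ref{sec:lie} and~\ref{sec:td}. Section~\ref{sec:proof} completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Theorems~\ref{thm:mess} and~\ref{thm:free} are proved in Section~\ref{sec:cocompact}.

\section{The main tools}\label{sec:tools}

\subsection{Results from the literature}
An automorphism $\alpha$ of a locally compact group $H$ is \textbf{compacting} if there is a compact set which, for each $g\in H$, contains $\alpha^k(g)$ for all large $k$.

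\begin{theorem}[{\cite[Theorems A and D and Section 1]{CCMT}}]\label{thm:CCMT}\
\begin{enumerate}
\item If $H$ is non-compact and $\alpha$ is compacting, then $H\rtimes_\alpha\ZZ$ is amenable and non-elementary hyperbolic.
\item An amenable non-elementary hyperbolic group fixes a point of its boundary.
\item A non-amenable hyperbolic group with a closed cocompact amenable subgroup is, modulo a compact normal subgroup, a standard rank one group. It acts transitively on its boundary, with amenable point stabilizers.
\end{enumerate}
\end{theorem}

Let $G$ be totally disconnected and $f\in G$. For a compact open subgroup $V$, put
\[
V_+=\bigcap_{k\geq0}f^kVf^{-k},\qquad V_-=\bigcap_{k\geq0}f^{-k}Vf^{k},\qquad V_0=V_+\cap V_-.
\]
One calls $V$ \textbf{tidy above} for $f$ if $V=V_+V_-=V_-V_+$.

\begin{theorem}[{\cite[Lemma 1]{Willis}}]\label{thm:willis}
Every identity neighbourhood of a totally disconnected locally compact group contains a compact open subgroup which is tidy above for $f$.
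\end{theorem}

We use two further standard facts. If a $\sigma$-compact locally compact group acts transitively on a locally compact space, then its orbit maps are open (see \cite[Section 5]{CD}). If a group $H$ acts on a set with no finite orbit, then for any finite subsets $P,Q$ there is $s\in H$ with $sQ\cap P=\emptyset$. The latter is Neumann's lemma \cite[Lemma 2.3]{Neumann}.

\subsection{Limits of graphs}
In this subsection $G$ acts $\infty$-properly on an infinite compactum $M$. Following Gerasimov \cite{Gerasimov}, we study a wandering net $(g_i)$ through the graphs $\{(y,g_iy)\}\subset M\times M$. After passing to a subnet, they converge in the Vietoris topology to a closed set $Z$, which we call a \textbf{limit relation} of the net. A point belongs to $Z$ if and only if each of its neighbourhoods eventually meets the graphs. Each neighbourhood of $Z$ eventually contains the graphs, and both projections $Z\to M$ are onto. Put
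\[
P(Z)=\{y\mid (\{y\}\times M)\cap Z\text{ is infinite}\},\quad
Q(Z)=\{z\mid (M\times\{z\})\cap Z\text{ is infinite}\}.
\]

\begin{lemma}\label{lem:cover}
The sets $P(Z)$ and $Q=Q(Z)$ are finite and non-empty, and they are preserved by every element which commutes with all the $g_i$. There is a finite set $P$ such that
\[
Z\subset(P\times M)\cup(M\times Q).
\]
Thus $g_i(M\setminus O)\subset O'$ for large $i$, whenever $O\supset P$ and $O'\supset Q$ are open.
\end{lemma}

\begin{proof}
Call a subset of $Z$ a matching if both projections are injective on it. Suppose that $\{(y_l,z_l)\}_{l\in\NN}$ is an infinite matching. For any $N$ and all large $i$, there is an injective sequence whose first $N$ terms are close to $y_1,\dots,y_N$ and are sent by $g_i$ close to $z_1,\dots,z_N$. This contradicts $\infty$-properness. So there is a finite maximal matching, and its projections $P',Q'$ satisfy $Z\subset(P'\times M)\cup(M\times Q')$.

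It follows that $P(Z)\subset P'$ and $Q(Z)\subset Q'$. Both sets are non-empty because $Z$ projects onto the infinite set $M$. We obtain $P$ by adding to $P'$ the finitely many $y$ with $(y,z)\in Z$ for some $z\in Q'\setminus Q(Z)$. Finally, an element commuting with the $g_i$ preserves their graphs, and hence $Z$.
\end{proof}

All measures on $M$ are Radon measures. Lemma~\ref{lem:cover} shows that for every non-atomic probability measure $\nu$,
\begin{equation}\label{eq:mass}
\nu(g_i^{-1}O')\longrightarrow1\quad\text{for every neighbourhood $O'$ of $Q$.}
\end{equation}
An element of $G$ is \textbf{elliptic} if it generates a relatively compact subgroup. If $f$ is not elliptic, there is a wandering net $(f^{k_i})$ with $k_i\to+\infty$. By Lemma~\ref{lem:cover}, the centralizer of $f$ then preserves a non-empty finite set.

\begin{lemma}\label{lem:subgroups}
Let $H\leq G$ be a subgroup with non-compact closure.
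\begin{enumerate}
\item $H$ fixes only finitely many points.
\item $H$ preserves no non-atomic probability measure.
\item If $H$ has no finite orbit, then it contains a non-elliptic element.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a wandering net $(g_i)$ in $H$, with $P,Q$ as above. The fixed points of $H$ lie in $P\cup Q$, and (2) follows from \eqref{eq:mass}.

For (3), choose $s\in H$ with $sQ\cap P=\emptyset$. Take open sets $O\supset P$ and $O'\supset sQ$ with disjoint closures, such that $W=M\setminus(\overline O\cup\overline{O'})$ is non-empty. For large $i$, the element $f=sg_i$ maps $M\setminus O$ into $O'$. Hence $f^kW\cap W=\emptyset$ for all $k\geq1$. The positive powers of an elliptic element come arbitrarily close to the identity, so $f$ is not elliptic.
\end{proof}

In particular, the kernel of the action is compact.

\subsection{Normal subgroups}
\begin{notation}\label{not:standing}
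From here until the end of Section~\ref{sec:td}, the group $G$ is non-compact and $\sigma$-compact, and it acts faithfully, transitively and $\infty$-properly on an infinite compactum $M$. We fix $x\in M$ and put $B=G_x$. Then $M\cong G/B$ is perfect, and $G=CB$ for some compact set $C$.
\end{notation}

\begin{lemma}\label{lem:normal}
An infinite closed normal subgroup $N$ of $G$ contains a non-elliptic element and has finite centralizer.
\end{lemma}

\begin{proof}
We first show that a closed normal subgroup $N$ with a finite orbit is finite. All its orbits are finite, by transitivity of $G$. If $N$ contained a wandering net, then $Ny$ would meet $Q$ for every $y\notin P$, and $M=P\cup NQ$ would be finite. So $N$ is compact. The subgroup $N\cap B$ is closed of finite index in $N$, hence open in $N$. Since $C$ is compact,
\[
\{g\in N\mid c^{-1}gc\in B\text{ for all }c\in C\}
\]
is an identity neighbourhood in $N$. It acts trivially on $M=Cx$, so $N$ is discrete, and therefore finite.

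Now let $N$ be infinite, so that it has no finite orbit. If $N$ were compact, the $N$-invariant probability measure on $Nx$ would be non-atomic and $B$-invariant. Then $B$ would be compact by Lemma~\ref{lem:subgroups}(2), and so would $G$. Hence $N$ contains a non-elliptic element, by Lemma~\ref{lem:subgroups}(3). Its centralizer is thus a closed normal subgroup with a finite orbit, and is finite.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Either $G$ is totally disconnected, or $G$ is a Lie group with finitely many components and $G^\circ$ is semisimple with finite centre.
\end{prop}

\begin{proof}
Suppose that $G^\circ\neq1$. By the Gleason--Yamabe theorem \cite{MZ}, $G^\circ$ has a largest compact normal subgroup, and the quotient is a Lie group. That subgroup is normal in $G$, hence finite by Lemma~\ref{lem:normal}. So $G^\circ$ is a Lie group.

If its radical were non-trivial, the last non-trivial term of the closed derived series of the radical would be an infinite closed abelian normal subgroup of $G$. Lemma~\ref{lem:normal} excludes this, so the Lie algebra $\mathfrak g$ of $G^\circ$ is semisimple. The kernel of $\Ad\colon G\to\Aut(\mathfrak g)$ is the centralizer of $G^\circ$, which is finite. As $\Ad(G^\circ)$ has finite index in $\Aut(\mathfrak g)$, the group $G^\circ$ has finite index in $G$.
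\end{proof}

\section{Lie groups}\label{sec:lie}

\begin{prop}\label{prop:lie}
If $G$ is not totally disconnected, then $G$ is hyperbolic and $B$ is amenable.
\end{prop}

\begin{proof}
We use the standard structure theory of semisimple groups \cite{Knapp}. Let $A=\exp\mathfrak a$ be the abelian factor of an Iwasawa decomposition of the non-compact group $G^\circ$. Write $\mathfrak g=\mathfrak u^-\oplus\mathfrak g_0\oplus\mathfrak u^+$ for the corresponding decomposition, and put $U^\pm=\exp\mathfrak u^\pm$.

Every $a\in A\setminus\{1\}$ is non-elliptic and commutes with $A$. So $A$ preserves a non-empty finite set. Being connected, it fixes a point, which we may take to be $x$. Let $\mathfrak b$ be the Lie algebra of $B$. Since $M$ is not discrete, $\mathfrak b\neq\mathfrak g$.

The centralizer of any $a\in A\setminus\{1\}$ preserves the finite set of fixed points of $a$, so its Lie algebra lies in $\mathfrak b$. In particular $\mathfrak g_0\subset\mathfrak b$. If $\dim\mathfrak a\geq2$, every root vanishes on a non-zero element of $\mathfrak a$, and we get $\mathfrak b=\mathfrak g$. So $\mathfrak g$ has real rank one.

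Choose $a\in A$ such that $a^kua^{-k}\to1$ and $a^{-k}wa^k\to1$ for all $u\in U^-$ and $w\in U^+$. The points $y_k=ua^{-k}wx$ satisfy
\[
y_k\to ux,\qquad a^ky_k=(a^kua^{-k})wx\to wx.
\]
Thus every limit relation of $(a^k)$ contains $U^-x\times U^+x$. By Lemma~\ref{lem:cover}, one of these two connected orbits is finite, and so equals $\{x\}$. Hence $\mathfrak b$ contains a minimal parabolic subalgebra $\mathfrak p$. In real rank one, $\mathfrak p$ is a maximal proper subalgebra, so $\mathfrak b=\mathfrak p$.

It follows that $B$ is a closed subgroup of the normalizer of $\mathfrak p$ in $G$, which is amenable. Finally, $G$ acts properly and transitively on the rank one symmetric space of $\mathfrak g$, so it is hyperbolic.
\end{proof}

\section{Totally disconnected groups}\label{sec:td}

Throughout this section $G$ is totally disconnected. Our aim is to show that $B$ is virtually of the form in Theorem~\ref{thm:CCMT}(1).

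\subsection{Jacobians, sinks and sources}
The orbits of a compact open subgroup of $G$ are open, so they are infinite and finite in number. Fix such a subgroup $K$, and a $K$-invariant probability measure $\nu$ on $M$ which gives positive mass to each $K$-orbit. Then $\nu$ is non-atomic and has full support.

For $g\in G$, the measures $\nu$ and $E\mapsto\nu(gE)$ are both invariant under $K\cap g^{-1}Kg$. They are therefore proportional on each orbit of this subgroup. So there is a positive locally constant function $J(g,\cdot)$ with
\[
\nu(gE)=\int_EJ(g,y)\,d\nu(y),\qquad J(gg',y)=J(g,g'y)\,J(g',y).
\]
For $y\in M$ we obtain a homomorphism
\[
\chi_y\colon G_y\to\RR_{>0},\qquad\chi_y(g)=J(g,y).
\]
It is trivial on $K\cap G_y$. Hence it is locally constant, and it is trivial on elliptic elements.

\begin{defn}
A fixed point $e$ of $f\in G$ is a \textbf{sink} of $f$ if $\chi_e(f)<1$, and a \textbf{source} of $f$ if $\chi_e(f)>1$.
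\end{defn}

The next lemma excludes saddle points. Its proof imitates the inclination lemma of hyperbolic dynamics \cite{Palis}.

\begin{lemma}\label{lem:sink}
Every fixed point $e$ of a non-elliptic element $f$ is a sink or a source. Moreover, the following holds for every sufficiently small compact open subgroup $V$ which is tidy above for $f$.
\begin{enumerate}
\item If $e$ is a sink, then $V_+e=\{e\}$, $V_-e=Ve$, and the sets $f^k(Ve)$ decrease to $\{e\}$.
\item If $e$ is a source, then $V_-e=\{e\}$, $V_+e=Ve$, and the sets $f^{-k}(Ve)$ decrease to $\{e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix one compact open subgroup $V'$. As $f$ normalizes $V'_0$ and fixes $e$, it preserves the $V'_0$-invariant probability measure on $V'_0e$. This orbit is therefore finite, by Lemma~\ref{lem:subgroups}(2). Let $V\subset V'$ be tidy above and so small that $Ve\cap V'_0e=\{e\}$. Then $V_0e=\{e\}$.

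The compact groups $f^kV_-f^{-k}$ decrease to $V_0$. So for every identity neighbourhood $W$ they lie in $WV_0$ for large $k$, and the sets $f^k(V_-e)$ decrease to $\{e\}$. If $V_-e$ is finite, then $f$ permutes it, and it must equal $\{e\}$. The same statements hold for $V_+$ and $f^{-1}$.

We claim that $V_-e\times V_+e$ is contained in every limit relation of a wandering net of positive powers of $f$. Let $u\in V_-$ and $w\in V_+$, and let $W$ be an identity neighbourhood. For large $k$, write $f^kuf^{-k}=\varepsilon_kv_k$ with $\varepsilon_k\in W$ and $v_k\in V_0$. Put
\[
y_k=uf^{-k}v_k^{-1}we.
\]
Then $y_k\in uf^{-k}(V_+e)$, so $y_k\to ue$. On the other hand $f^ky_k=\varepsilon_kwe\in Wwe$. This proves the claim.

By Lemma~\ref{lem:cover}, one of $V_-e$ and $V_+e$ is finite, and so equals $\{e\}$. Suppose that $V_+e=\{e\}$. Then $Ve=V_-V_+e=V_-e$. The compact open sets $f^k(Ve)$ decrease to the non-isolated point $e$, so they decrease strictly. For large $k$ we have $J(f,\cdot)=\chi_e(f)$ on $f^k(Ve)$. Since $\nu$ has full support, $\chi_e(f)<1$. Symmetrically, if $V_-e=\{e\}$ then we are in case (2).
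\end{proof}

Thus an element $g\in G_y$ is elliptic \emph{if and only if} $\chi_y(g)=1$.

\subsection{The elliptic part of a point stabilizer}
Put $\chi=\chi_x$ and $B_0=\ker\chi$. This is an open normal subgroup of $B$, and it consists of the elliptic elements of $B$. By Lemma~\ref{lem:subgroups}(3), $G$ contains a non-elliptic element. Some power of it fixes a point, so it has a conjugate power in $B$. Hence $\chi$ is non-trivial.

\begin{lemma}\label{lem:orbits}
Let $h\in B$ satisfy $\chi(h)<1$.
\begin{enumerate}
\item Every source of $h$ has an open $B_0$-orbit.
\item There are $r\geq1$ and a finite set $Q$ of sources of $h^r$ such that $M\setminus B_0Q$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a source of $h$. By Theorem~\ref{thm:willis}, we can choose $V$ so that Lemma~\ref{lem:sink} applies to $h$ at both $x$ and $q$. The compact group $V_+$ fixes the sink $x$, so it lies in $B_0$. Its orbit $V_+q=Vq$ is open. This proves (1).

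For (2), let $Z$ be a limit relation of a wandering net $(h^{-k_i})$ with $k_i\to+\infty$, and let $P$ and $Q=Q(Z)$ be as in Lemma~\ref{lem:cover}. The finite set $Q$ is $h$-invariant, so some power $h^r$ fixes it pointwise. Suppose that $q\in Q$ is a sink of $h^r$. Then the positive powers of $h$ send a neighbourhood of $q$ uniformly towards the finite set $\langle h\rangle q$. Hence $(y,q)\in Z$ implies $y\in\langle h\rangle q$, which contradicts $q\in Q(Z)$.

So $Q$ consists of sources of $h^r$, and $B_0Q$ is an open neighbourhood of $Q$ by (1). It is $h$-invariant, since $h$ normalizes $B_0$. For $y\notin P$ we have $h^{-k_i}y\in B_0Q$ for large $i$, and therefore $y\in B_0Q$.
\end{proof}

An open orbit is infinite, so it meets the set $B_0Q$ of the lemma. Hence $B_0$ has finitely many open orbits $O_1,\dots,O_s$, and the complement $F$ of their union is finite. Note that $x\in F$. The group $B_0$ is not compact, for otherwise $M\setminus F$ would be compact and $F$ would be open.

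The group $B$ preserves $F$ and permutes the $O_l$. Let $B'$ be the subgroup of elements which fix $F$ pointwise and preserve each $O_l$. It is closed of finite index in $B$, hence open in $B$.

\begin{lemma}\label{lem:measure}
There is a measure $\mu$ on $M\setminus F$, with a positive locally constant density with respect to $\nu$, such that every $b\in B'$ with $\chi(b)\leq1$ satisfies:
\begin{enumerate}
\item $\mu(b^{-1}E)\leq\mu(E)$ for all Borel sets $E\subset M\setminus F$;
\item $\chi_e(b)\leq1$ for all $e\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y_l\in O_l$, and define $\rho(gy_l)=J(g,y_l)^{-1}$ for $g\in B_0$. This is well defined, because an element of $B_0$ which fixes $y_l$ is elliptic and so has Jacobian $1$ there. The function $\rho$ is invariant under $K\cap B_0$. This group has open orbits on each $O_l$, since the orbit maps of $B_0$ onto $O_l$ are open. So $\rho$ is locally constant.

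Put $\mu=\rho\nu$. The Jacobian of $b\in B$ with respect to $\mu$ is
\[
J_\mu(b,y)=\rho(by)\,J(b,y)\,\rho(y)^{-1}.
\]
It is a cocycle, and it equals $1$ for $b\in B_0$. For $b\in B'$ and $g\in B_0$ we get
\[
J_\mu(b,gy)=J_\mu(bg,y)=J_\mu\big((bgb^{-1})b,y\big)=J_\mu(b,y).
\]
So $J_\mu(b,\cdot)$ is a constant $\psi_l(b)$ on $O_l$, and $\psi_l$ is a homomorphism on $B'$.

If $\chi(b)=1$, then $b$ is elliptic and both assertions hold with equality. Suppose that $\chi(b)<1$. By Lemma~\ref{lem:orbits}(2), each $O_l$ contains a source $q$ of some power $b^r$. Then
\[
\psi_l(b)^r=J_\mu(b^r,q)=\chi_q(b^r)>1,
\]
which gives (1). By Lemma~\ref{lem:orbits}(1), no point of $F$ is a source of $b$, which gives (2).
\end{proof}

\subsection{A compacting automorphism}
Fix $h\in B'$ with $\chi(h)<1$, and put
\[
\Sigma=\{b\in B'\mid\chi(h)\leq\chi(b)\leq1\}.
\]

\begin{prop}\label{prop:compacting}
There is a compact subset of $B$ which, for each $b\in\Sigma$, contains $h^{-k}bh^k$ for all large $k$.
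\end{prop}

\begin{proof}
By Lemmas~\ref{lem:sink} and~\ref{lem:measure}(2), each $e\in F$ is a sink of $h$. Put $\lambda_e=\chi_e(h)$. Choose a compact open neighbourhood $W_e$ of $e$ on which $J(h,\cdot)=\lambda_e$, and such that the sets $h^kW_e$ decrease to $\{e\}$. On the open set $D_e=\bigcup_{k\geq0}h^{-k}W_e$, define a measure $\mu_e$ by
\[
\mu_e(E)=\lambda_e^{-k}\nu(h^kE)\qquad\text{for }E\subset h^{-k}W_e.
\]
This does not depend on $k$, and $\mu_e$ is equivalent to the restriction of $\nu$ to $D_e$.

For $b\in\Sigma$, choose $k(b)$ such that for all $k\geq k(b)$ and $e\in F$,
\[
b^{-1}h^kW_e\subset W_e\qquad\text{and}\qquad J(b^{-1},\cdot)=\chi_e(b)^{-1}\ \text{ on }h^kW_e.
\]
We will show that $\mathcal C=\{h^{-k}bh^k\mid b\in\Sigma,\ k\geq k(b)\}$ is relatively compact.

Let $g=h^{-k}bh^k\in\mathcal C$ and $E\subset W_e$. Then $g^{-1}E\subset h^{-k}W_e$, and
\begin{equation}\label{eq:near}
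\mu_e(g^{-1}E)=\lambda_e^{-k}\nu(b^{-1}h^kE)=\chi_e(b)^{-1}\nu(E)\leq\lambda_e^{-1}\nu(E).
\end{equation}
The inequality is Lemma~\ref{lem:measure}(2) applied to $hb^{-1}$. Moreover $g\in B'$ and $\chi(g)=\chi(b)\leq1$, so Lemma~\ref{lem:measure}(1) gives
\begin{equation}\label{eq:far}
\mu(g^{-1}E)\leq\mu(E)\qquad\text{for }E\subset M\setminus F.
\end{equation}

Let $\varepsilon>0$. The finite measure $\nu$ is absolutely continuous with respect to $\mu$ on $M\setminus F$, and with respect to $\mu_e$ on $D_e$. So there is $\delta>0$ such that $\nu(E')<\varepsilon$ whenever $E'\subset M\setminus F$ and $\mu(E')<\delta$, and also whenever $E'\subset D_e$ and $\mu_e(E')<\delta$. The measures $\nu$ and $\mu$ are locally finite and non-atomic. By \eqref{eq:near} and \eqref{eq:far}, every point of $M$ therefore has a neighbourhood $E$ such that
\[
\nu(g^{-1}E)<\varepsilon\qquad\text{for all }g\in\mathcal C.
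\]
If $\mathcal C$ contained a wandering net, we could apply this with $\varepsilon=1/(2|Q|)$ at the points of $Q$, and contradict \eqref{eq:mass}. So $\mathcal C$ is relatively compact.
\end{proof}

\begin{prop}\label{prop:td}
If $G$ is totally disconnected, then $G$ is hyperbolic and $B$ is amenable.
\end{prop}

\begin{proof}
The homomorphism $\chi$ is locally constant and invariant under conjugation, so $\chi(\Sigma)$ is finite by Proposition~\ref{prop:compacting}. Hence $\chi(B')$ is a discrete subgroup of $\RR_{>0}$, in which $\langle\chi(h)\rangle$ has finite index.

Put $H=B'\cap B_0$. Then $H\rtimes\langle h\rangle$ is an open subgroup of finite index in $B$. The group $H$ is non-compact, because it has finite index in $B_0$. Since $H\subset\Sigma$, the automorphism $b\mapsto h^{-1}bh$ of $H$ is compacting. By Theorem~\ref{thm:CCMT}(1), the group $H\rtimes\langle h\rangle$ is amenable and hyperbolic. So $B$ is amenable and hyperbolic too. As $B$ is closed and cocompact in $G$, the group $G$ is compactly generated and quasi-isometric to $B$.
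\end{proof}

\section{Proof of the classification}\label{sec:proof}

\subsection{Countability}
The next two lemmas show that each of the alternative hypotheses of Theorem~\ref{thm:main} makes $G$ $\sigma$-compact.

\begin{lemma}\label{lem:sigma}
If $G$ acts $\infty$-properly on an infinite metrizable compactum $M$, then $G$ is $\sigma$-compact.
\end{lemma}

\begin{proof}
Let $N$ be the compact kernel of the action. Consider a net in $G$ which converges uniformly to the identity on $M$. It has no wandering subnet, since the diagonal is not a limit relation, and all its accumulation points lie in $N$. So $G/N$ embeds topologically in $\Homeo(M)$. It is thus second countable, hence $\sigma$-compact.
\end{proof}

\begin{lemma}\label{lem:metrizable}
If a non-compact group $G$ acts transitively and $3$-properly on an infinite compactum $M$, then $M$ is metrizable.
\end{lemma}

\begin{proof}
We use two facts from \cite[Sections 3.1 and 6]{CD}, neither of which needs $\sigma$-compactness. First, every wandering net has a subnet which converges to a constant, locally uniformly on the complement of one point. Second, there are $h\in G$ and distinct fixed points $p,x$ of $h$ such that $h^k\to x$ locally uniformly on $M\setminus\{p\}$.

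As $M$ is perfect, we can choose a compact neighbourhood $C$ of $x$ and open sets $U',U$ with
\[
C\subset U',\qquad\overline{U'}\subsetneq U,\qquad p\notin\overline U.
\]
For $y\in C$, choose $g_y\in G$ with $g_yx=y$. For large $k$, the element $g=g_yh^k$ satisfies $y\in g(\inte C)$ and $g\overline U\subset U'$. By compactness there is a finite set $S\subset G$ such that the sets $g(\inte C)$ with $g\in S$ cover $C$, and $g\overline U\subset U'$ for all $g\in S$.

Let $y\in C$. Inductively we find products $\gamma_l=g_1\cdots g_l$ of elements of $S$ with $y\in\gamma_l(\inte C)$. They satisfy $\gamma_{l+1}\overline U\subset\gamma_lU'$. So the translates of the non-empty open set $U\setminus\overline{U'}$ by the $\gamma_l$ are pairwise disjoint, and $(\gamma_l)$ is wandering.

Pass to a subnet which converges to a constant away from a point $a$. Since $\gamma_l(M\setminus U)$ contains the infinite set $M\setminus U$, we must have $a\notin U$. Hence the subnet converges uniformly on $C$, and the limit can only be $y$.

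Thus the countably many open sets $\gamma(\inte C)$, with $\gamma\in\langle S\rangle$, include a neighbourhood basis at each point of $C$. Finitely many translates of $C$ cover $M$, so $M$ is second countable.
\end{proof}

\subsection{The covering map}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:sigma} and~\ref{lem:metrizable}, the group $G$ is $\sigma$-compact. Dividing by the compact kernel of the action affects neither the hypotheses nor the conclusions, so we may adopt Notation~\ref{not:standing}. By Propositions~\ref{prop:lie} and~\ref{prop:td}, $G$ is hyperbolic and $B$ is amenable.

A $G$-invariant probability measure on $M$ would be non-atomic, by transitivity. So $G$ is not amenable, by Lemma~\ref{lem:subgroups}(2). In particular it is non-elementary, and Theorem~\ref{thm:CCMT}(3) gives (1).

The cocompact subgroup $B$ has the same boundary as $G$, so it fixes a point $\xi\in\partial G$ by Theorem~\ref{thm:CCMT}(2). The group $G_\xi$ is amenable and non-compact. Its orbit $G_\xi x\cong G_\xi/B$ is compact, and so carries a $G_\xi$-invariant probability measure. This measure has an atom by Lemma~\ref{lem:subgroups}(2), so the orbit is finite. Thus $B$ is an open subgroup of some finite index $d$ in $G_\xi$, and
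\[
\pi\colon M\cong G/B\longrightarrow G/G_\xi\cong\partial G
\]
is a covering map of degree $d$. This proves (2).

The action on $\partial G$ has the convergence property \cite[Section 3]{CD}. So every limit relation on $M$ is contained in
\[
(\pi^{-1}(p)\times M)\cup(M\times\pi^{-1}(q))
\]
for some $p,q\in\partial G$. This set contains no $2d+1$ pairs with distinct first coordinates and distinct second coordinates. Hence the action on $M$ is $(2d+1)$-proper. On the other hand, a hyperbolic element of $G$ fixes two points of $\partial G$, so one of its powers fixes $2d$ points of $M$. The action is therefore not $2d$-proper. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:CCMT}(3), $\partial G$ is a sphere, or else it is the Cantor set of ends of a locally finite tree on which $G$ acts properly and cocompactly. Its finite covers are finite unions of spheres in the first case, and Cantor sets in the second. The fibres of $\pi$ form an invariant partition of $M$, so $d=1$ if the action is $2$-transitive. If $n\leq4$, then $d=1$ because $2d+1\leq n$.
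\end{proof}

\section{$n$-proper and $m$-cocompact actions}\label{sec:cocompact}

\subsection{Transitive actions}
\begin{proof}[Proof of Theorem~\ref{thm:mess}]
Suppose that the action on $M$ is $4$-cocompact. As $M^{(4)}$ is not compact, neither is $G$, and Theorem~\ref{thm:main} applies. Let $X$ be a proper geodesic hyperbolic space on which $G$ acts properly and cocompactly \cite[Corollary 2.6]{CCMT}, and fix $o\in X$.

Choose $y,z\in M$ with $\pi y\neq\pi z$, and sequences $y_i\to y$ and $z_i\to z$ with $\pi y_i\neq\pi y$ and $\pi z_i\neq\pi z$. There are $g_i\in G$ such that $g_i(y,y_i,z,z_i)$ stays in a compact subset of $M^{(4)}$. The sequence $(g_i)$ is wandering, so we may assume that $g_i^{-1}o\to p\in\partial X$. By symmetry we may assume that $p\neq\pi y$. We will show that $g_i(y,y_i)$ approaches the diagonal $\Delta\subset M\times M$, which is a contradiction.

Let $\ell_i$ be a geodesic line joining $\pi y$ to $\pi y_i$. Since these lines converge to $\pi y\neq p$, the distance from $\ell_i$ to a segment $[o,g_i^{-1}o]$ tends to infinity. For each $i$, choose elements $1=\gamma_0,\gamma_1,\dots,\gamma_l=g_i$ such that the points $\gamma_t^{-1}o$ lie uniformly close to this segment, and such that $\gamma_{t+1}\gamma_t^{-1}\in S$. Here $S\ni1$ is a compact set independent of $i$. Then $d(o,\gamma_t\ell_i)\to\infty$ as $i\to\infty$, uniformly in $t$. So for large $i$, all the pairs $\gamma_t(y,y_i)$ lie in any given neighbourhood of
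\[
R=\{(u,v)\in M\times M\mid\pi u=\pi v\}.
\]

Since $\pi$ is a covering map, $R\setminus\Delta$ is compact. As $\Delta$ is invariant and $S$ is compact, there are a neighbourhood $O'$ of $R\setminus\Delta$ and arbitrarily small neighbourhoods $O$ of $\Delta$ with $SO\cap O'=\emptyset$. For large $i$, all the pairs $\gamma_t(y,y_i)$ lie in $O\cup O'$, and the first of them lies in $O$. By induction on $t$, they all lie in $O$. In particular $g_i(y,y_i)\in O$.
\end{proof}

\subsection{Actions of a free group}
We now give a ping-pong construction. Let $M=\{0,1\}^{\NN}$, where two sequences whose longest common prefix has length $k$ are at distance $2^{-k}$. For a finite word $w$, let $[w]$ denote the corresponding cylinder.

Every non-empty clopen set is bi-Lipschitz homeomorphic to $M$. The map $y\mapsto wy$ is a similarity from $M$ onto $[w]$ with ratio $\diam[w]$. If $A\supset[w]$ is clopen, there is a $2$-Lipschitz homeomorphism $A\setminus[w0]\to A$ which sends $w1y$ to $wy$ and is the identity outside $[w]$. We call it a \textbf{collapse}. Collapsing in several disjoint cylinders at once is still $2$-Lipschitz.

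\begin{proof}[Proof of Theorem~\ref{thm:free}]
\emph{Construction.} Fix pairwise disjoint cylinders $C_1,\dots,C_m$. List the ordered partitions of $M$ into $m$ non-empty clopen sets as $(A_{j,1},\dots,A_{j,m})_{j\geq1}$, each partition occurring $m+1$ times. Choose a decreasing sequence $\delta_j\to0$ in $(0,1)$ such that every set of diameter less than $\delta_j$ lies in a single part of each of the first $j$ partitions. Choose $L_j\geq1$ and $L_j$-Lipschitz homeomorphisms $\theta_{j,i}\colon A_{j,i}\to M$.

Inductively choose cylinders $R_j=[v_j0]$ and $S_{j,i}=[w_{j,i}0]$, with $[w_{j,i}]\subset C_i$, such that $[v_j]$ and $[w_{j,i}]$ have diameter less than $\min(\delta_j,1/(4L_j))$. We require all the $R_j$ and $S_{j,i}$ to be pairwise disjoint. This is possible, since at each stage we can leave part of each $C_i$ unused. Put $S_j=\bigcup_iS_{j,i}$.

Define a homeomorphism $t_j$ of $M$ as follows. On $A_{j,i}\setminus R_j$, first apply the collapse onto $A_{j,i}$ if $R_j\subset A_{j,i}$, then apply $\theta_{j,i}$, and then the similarity onto $S_{j,i}$. On $M\setminus S_j$, let $t_j^{-1}$ be the collapse onto $M$ followed by the similarity onto $R_j$. The maps
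\[
t_j\colon A_{j,i}\setminus R_j\to S_{j,i}\qquad\text{and}\qquad t_j^{-1}\colon M\setminus S_j\to R_j
\]
are $\frac12$-Lipschitz bijections. We let the free group on the letters $t_j$ act through these homeomorphisms.

\emph{Cocompactness.} Let $(y_1,\dots,y_m)\in M^{(m)}$. There are at least $m+1$ indices $j$ with $y_i\in A_{j,i}$ for all $i$. For one of them, $R_j$ contains no $y_i$. Then $t_j$ maps the tuple into the compact set $C_1\times\dots\times C_m\subset M^{(m)}$.

\emph{Properness.} Say that the letters $t_j^{\pm1}$ have index $j$. Put $D(t_j)=S_j$ and $D(t_j^{-1})=R_j$, and call the cylinders $S_{j,i}$ and $R_j$ the pieces of these sets. Every letter $s$ satisfies $s(M\setminus D(s^{-1}))=D(s)$. If $s$ has index at most $j$, and $Y\subset M\setminus D(s^{-1})$ has diameter less than $\delta_j$, then
\begin{equation}\label{eq:half}
\diam(sY)\leq\tfrac12\diam Y.
\end{equation}

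Let $w=usv$ be a reduced word with a distinguished letter $s$. The graph of $w$ is contained in
\begin{equation}\label{eq:graph}
\big(v^{-1}D(s^{-1})\times M\big)\cup\big(M\times uD(s)\big).
\end{equation}
The two sets $v^{-1}D(s^{-1})$ and $uD(s)$ together consist of $m+1$ images of pieces. When the letters of $u$ or of $v^{-1}$ are applied to such a piece one at a time, the current image always avoids $D(s'^{-1})$ for the next letter $s'$, because $w$ is reduced.

Let $\varepsilon>0$. We claim that for all but finitely many $w$, the letter $s$ can be chosen so that these $m+1$ images have diameter less than $\varepsilon$. Choose $J$ with $\delta_J<\varepsilon$, and $l\geq1$ with $2^{-l}<\delta_J$.

If $w$ has a letter of index at least $J$, take for $s$ a letter of maximal index $j$. The pieces have diameter less than $\delta_j$, and by \eqref{eq:half} so do their images.

Otherwise all indices are less than $J$, and apart from finitely many words we may assume that $w$ has length greater than $2lJ$. Then $w$ has a letter $s$, of some index $j$, flanked on each side by $l$ letters of index at most $j$. Indeed, if no letter of maximal index has $l$ letters on both sides, delete $l$ letters at each end and repeat. Each deletion lowers the maximal index. By \eqref{eq:half}, the $l$ flanking letters reduce the diameters of the pieces to at most $2^{-l}<\delta_J$, and the remaining letters do not increase them. This proves the claim.

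For a word $w$ as in the claim, \eqref{eq:graph} and the pigeonhole principle show that $w$ cannot send $m+2$ points with mutual distances at least $\varepsilon$ to $m+2$ points with mutual distances at least $\varepsilon$. As $\varepsilon$ was arbitrary, the action is $(m+2)$-proper.
\end{proof}

\end{document}
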